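\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\be}{\beta}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Lorenz Attractors in a Long Nanomagnet]
{Lorenz Attractors and Horseshoes in a Long Nanomagnet Driven by a DC Current}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Landau-Lifshitz-Gilbert partial differential equation of a ring shaped nanomagnet can be chaotic under a DC current alone. Lan and Li found such chaos numerically, and supported it by a formal Melnikov calculation. We show that, for every value of the Gilbert damping, there is an open set of the other parameters where the equation has an asymptotically stable circle of Lorenz attractors, made of spatially non-uniform states. For an explicit value of the anisotropy, the attractor is a small perturbation of the classical one of Lorenz. We also show that, for every damping and every easy axis anisotropy with at most one exception, a suitable constant field and current produce a Smale horseshoe in all sufficiently long rings. The chaos is born at an explicit triple instability of the reversed uniform state. The rings considered are longer, and the fields stronger, than those simulated by Lan and Li.
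\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Chaos is easy to observe in simulations of partial differential equations, and usually hard to prove. One approach starts from an integrable equation and follows its separatrices under perturbation. It needs invariant manifolds that survive the perturbation. Another approach starts from an equilibrium where several instabilities set in together. It needs a center manifold whose normal form is chaotic. When it works, the second approach can produce a chaotic attractor as well as a horseshoe.

In this article we apply the second approach to a nanomagnet driven by an electrical current. A spin polarized current exerts a torque on a ferromagnet \cite{Slo96} \cite{Ber96}, and so can reverse the magnetization or keep it oscillating. A very small magnet is a single domain, described by an ordinary differential equation on the sphere. An AC current can make it chaotic \cite{LLZ06} \cite{YZL07}, but a DC current cannot, by the Poincar\'e-Bendixson theorem. Chaos under a DC current therefore has to come from the spatial structure of the magnetization.

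Lan and Li \cite{LL08} studied this question for the Landau-Lifshitz-Gilbert (LLG) equation on a ring. They found a weakly chaotic attractor numerically, and they built a Melnikov integral along a separatrix of the Heisenberg equation. As they point out, no invariant manifold theorem is available in their setting, so that the integral is a prediction and not a proof. Irregular dynamics under a DC current is also seen in micromagnetic simulations \cite{Lee04}. Rigorous work on the partial differential equation with spin torque has dealt with well-posedness \cite{ZW23}, and with wavetrains and coherent structures in the axially symmetric case \cite{MR17}. Recent studies of chaos in nanomagnets, such as \cite{Tat26} \cite{Kol26}, use a time periodic drive. We know of no earlier proof of chaos for the DC driven equation.

We give such a proof here. The reversed uniform state has an explicit parameter point where the uniform mode has a double zero eigenvalue, the first spin wave has a simple zero eigenvalue, and all the other modes are damped. Near this point, the equation reduces to the extended Lorenz model. Two of the three coefficients of the model are controlled by the length, the field and the current. The third is an explicit function of the damping and the anisotropy. Lorenz attractors then follow from the theorems of Tucker \cite{Tuc02}, of Capi\'nski, Turaev and Zgliczy\'nski \cite{CTZ18}, and of Ovsyannikov and Turaev \cite{OT17}. Horseshoes follow from a Melnikov calculation, for every nonzero value of the third coefficient.

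The idea that a symmetric triple instability creates Lorenz attractors is due to Shilnikov, Shilnikov and Turaev \cite{SST93}, and to Vladimirov and Volkov \cite{VV93}. The closest use of it known to us is by Karatetskaia, Kazakov, Safonov and Turaev \cite{KKST24}, for a $\mathbb{Z}_4$ symmetry. As in their work, we rescale around an equilibrium born in a pitchfork bifurcation. What is new here is that the LLG equation has such an instability, with no unstable mode and with cubic terms of the right signs, and the theorems that result.

Section 2 formulates the problem and states the results. Section 3 reduces the LLG equation to the extended Lorenz model. Section 4 carries out the Melnikov analysis. Section 5 proves the theorems. Section 6 is an appendix on the model.

\section{Mathematical Formulation}

We consider the equation of \cite{LL08} with only DC current,
\begin{eqnarray}
\pa_t m &=& - m \times H - \eta\, m \times ( m \times H ) + \e \be\, m \times ( m \times e_x ) \ , \label{LLG} \\
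H &=& \pa_x^2 m + \e ( a e_x - m_3 e_z + b m_1 e_x ) \ , \nonumber
\end{eqnarray}
where $|m| = 1$ and $m(t,x+2\pi ) = m(t,x)$. Here $\eta >0$ is the Gilbert damping, $b$ is the anisotropy, $a$ is the external field, and $\be$ is the current. The length of the ring is $2\pi \sqrt{\e}$ in units of the exchange length. In the notation of \cite{LL08}, $\eta = \e \alpha$, $\be = \be_1$ and $\be_2 = 0$. The phase space is the set of $H^2$ maps from the circle to the unit sphere. Solutions even in $x$ also describe a straight wire $0 \leq x \leq \pi$ with Neumann boundary conditions.

We regard $(\eta , b)$ as given by the sample, and $p = (\e , a, \be )$ as adjustable. Let
\begin{equation}
\e_* = \sqrt{1+\eta^2} \ , \quad
p_* = \left ( \e_* ,\ b + \frac{1+\e_*}{2} ,\ \frac{\eta \e_*}{2} \right ) \ ,
\label{pstar}
\end{equation}
\begin{equation}
G = (1+2b) \e_* \ , \quad \rho = \frac{2(G+1)}{5-3G} \ .
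\label{rho}
\end{equation}

\begin{definition}
A \emph{horseshoe} is a compact invariant set on which the flow is equivalent to a suspension of the full shift on two symbols. A three dimensional flow has a \emph{Lorenz attractor} if, in some bounded and strictly forward invariant region $U$, it satisfies the conditions of the geometric model of Afraimovich, Bykov and Shilnikov \cite{ABS82}. We denote by $\La$ the maximal invariant set in $U$.
\end{definition}

The conditions of the geometric model are recalled in \cite[Section 1]{CTZ18}. They persist under $C^1$ small perturbations. They imply that $\La$ is compact and asymptotically stable, and that it contains a saddle equilibrium and hyperbolic sets of positive entropy. Over $\La$, the tangent space splits into a strongly contracted line and a plane in which area grows exponentially. Thus every orbit in $\La$ has a positive Lyapunov exponent.

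\begin{theorem}\label{T1}
For every $\eta >0$ there is an open set $\mathcal{B}$ of values of $b$ with the following property. If $b \in \mathcal{B}$, then every neighborhood of $p_*$ contains a nonempty open set of parameters $p$ for which:
\begin{enumerate}
\item Equation (\ref{LLG}) has a three dimensional forward invariant manifold $\Sigma$ of even, spatially non-uniform states, on which it has a Lorenz attractor $\La$.
\item The union $\mathcal{A}$ of the spatial translates of $\La$ is homeomorphic to $\La \times S^1$, and is asymptotically stable in $H^2$. Every solution starting near $\mathcal{A}$ approaches exponentially a translate of a solution in $\Sigma$. Among even states, $\La$ itself is asymptotically stable.
\end{enumerate}
The set $\mathcal{B}$ contains
\[
b_L = \frac{61}{86 \e_*} - \frac{1}{2} \ .
\]
It also contains all $b$ for which $G$ is slightly less than $5/3$, and values of $b$ for which $G$ is arbitrarily close to $-1$.

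For $b$ near $b_L$, the parameters can be chosen so that the flow on $\Sigma$ is, in suitable coordinates, a small perturbation of the classical Lorenz flow. Then $\La$ is transitive, periodic orbits are dense in it, and it supports a mixing SRB measure.
\end{theorem}

\begin{theorem}\label{T2}
Let $\eta >0$, $G > -1$ and $G \neq 5/3$. Then every neighborhood of $p_*$ contains a nonempty open set of parameters $p$ for which (\ref{LLG}) has a horseshoe of even, spatially non-uniform states. In particular, (\ref{LLG}) has positive topological entropy.
\end{theorem}

\begin{theorem}\label{T3}
Let $\eta$ and $b$ be as in Theorem \ref{T2}. There are a nonempty open set of pairs $(a, \be )$ and a number $\e_0$ such that, for these pairs, (\ref{LLG}) has a horseshoe for every $\e \geq \e_0$.
\end{theorem}

\begin{example}
Take the material constants $\eta = 0.02$ and $b = 0.025$ quoted in \cite{LL08}. Then $p_* \approx (1.0002,\ 1.025,\ 0.010)$ and $\rho \approx 2.22$, and Theorems \ref{T2} and \ref{T3} apply. At the same damping, the classical Lorenz attractor appears at $b_L \approx 0.209$. At $b = 0.025$, it appears at $\eta \approx 0.91$.
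\end{example}

The scope of these results should be kept in mind. The simulations of \cite{LL08} have $\e = 0.01$ and $a = 0.05$. Our theorems concern the same equation at other parameters, and do not identify the attractor seen there. The open sets we construct are small, and we do not estimate their size. At $(\eta , b) = (0.02, 0.025)$ we prove a horseshoe, but not an attractor. The first two parts of $\mathcal{B}$ rest on the published computer assisted theorems \cite{Tuc02} \cite{CTZ18}. The third part, and Theorems \ref{T2} and \ref{T3}, use no computer assistance.

\section{A Triple Instability of the Reversed State}

Throughout this section, $\eta >0$ is fixed. We work near the equilibrium $m = -e_x$, in the stereographic coordinate
\[
w = \frac{m_2 + i m_3}{1-m_1} \ , \quad
m_1 = \frac{|w|^2-1}{|w|^2+1} \ , \quad m_2 + i m_3 = \frac{2w}{1+|w|^2} \ .
\]
In this coordinate, the tangential parts of $m_{xx}$, $e_x$ and $e_z$ are respectively
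\[
w_{xx} - \frac{2 \bar{w} w_x^2}{1+|w|^2} \ , \quad w \ , \quad \frac{i}{2}(1+w^2) \ ,
\]
and the operation $-m \times$ on tangent vectors is multiplication by $i$. Thus (\ref{LLG}) becomes $w_t = (\eta + i) N(w) - \e \be w$, where
\[
N(w) = w_{xx} - \frac{2 \bar{w} w_x^2}{1+|w|^2} + \e a w - \e b\, \frac{1-|w|^2}{1+|w|^2}\, w - i \e\, \frac{1+w^2}{1+|w|^2}\, \im w \ .
\]
Let
\[
\tau = (1+\eta^2) t \ , \quad s = \frac{\e \be}{1+\eta^2} \ , \quad K = \e \left ( a - b - \frac{1}{2} \right ) - \eta s \ .
\]
Multiplying by $(\eta - i)/(1+\eta^2)$ and expanding, we get
\begin{equation}
(\eta - i) w_\tau = w_{xx} + (K + is) w + \frac{\e}{2} \bar{w} + C(w) + \cdots \ ,
\label{weq}
\end{equation}
where the dots are terms of order five and higher, and
\begin{equation}
C(w) = -2 \bar{w} w_x^2 + 2 \e \left [ b |w|^2 + (\im w)^2 \right ] w \ .
\label{cubic}
\end{equation}
The full equation is equivariant under translations and reflections of $x$, and under $w \to -w$. We use $(\e , K, s)$ in place of $p$. In these parameters the linear part does not depend on $b$.

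\subsection{The Linear Spectrum}

The eigenvalues $\Omega$ of the modes $\cos kx$ and $\sin kx$ satisfy
\begin{equation}
(K - k^2 - \eta \Omega )^2 + (s+\Omega )^2 = \frac{\e^2}{4} \ .
\label{disp}
\end{equation}
The point $p_*$ corresponds to $(\e , K, s) = (\e_*, 1/2, \eta /2)$. There (\ref{disp}) reads
\[
(1+\eta^2) \Omega^2 + 2 \eta k^2 \Omega + k^2(k^2-1) = 0 \ .
\]
For $k=0$, zero is a double root. For $k=1$, one root is zero and the other is negative. For $k \geq 2$, both roots have negative real parts, and these tend to $-\infty$ with $k$.

For $p$ near $p_*$, write (\ref{disp}) at $k=0$ as $\Omega^2 = \mu_1 + \mu_2 \Omega$, so that
\[
\mu_1 = \frac{\e^2/4 - K^2 - s^2}{1+\eta^2} \ , \quad \mu_2 = \frac{2(\eta K - s)}{1+\eta^2} \ .
\]
Let $\mu_3$ be the small root at $k=1$. To first order in $p - p_*$,
\[
2 \eta \mu_3 = (1+\eta^2) \mu_1 + 2K - 1 \ .
\]
Since $(\mu_1, \mu_2, K)$ are local coordinates on the parameter space, so are $\mu = (\mu_1, \mu_2, \mu_3)$. The point $p_*$ is $\mu = 0$.

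To write down the critical modes, define $\theta \in (0, \pi /2)$ by $\tan \theta = \eta$. Then
\[
\e_* \cos \theta = 1 \ , \quad \eta - i = -i \e_* e^{i\theta} \ .
\]
At $\mu = 0$, the linear part $L$ of the right hand side of (\ref{weq}) acts on the coefficients of the modes $k=0$ and $k=1$ by
\[
L_0 w = \e_* e^{i\theta /2} \re (e^{i\theta /2} w) \ , \quad
L_1 w = -i \e_* e^{-i\theta /2} \im (e^{-i\theta /2} w) \ .
\]
Their kernels are spanned by $\phi_0 = i e^{-i\theta /2}$ and $\phi_1 = e^{i\theta /2}$. The center subspace consists of
\begin{equation}
w_c = e^{-i\theta /2} (Y + iX) + (Z_1 \cos x + Z_2 \sin x) \phi_1 \ , \quad (X,Y,Z_1,Z_2) \in \R^4 \ .
\label{wc}
\end{equation}
Notice that $\re (e^{i\theta /2} L_1 w) = 0$ for all $w$, and that $\re (e^{i\theta /2} (\eta - i) \phi_1) = 2\eta \cos \theta$. Hence the spectral projection of $(\eta - i) w_\tau = Lw + f$ on the center subspace is
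\begin{equation}
X' - iY' = Y + \frac{e^{-i\theta /2} f_0}{\e_*} \ , \quad
Z_1' = \frac{\re (e^{i\theta /2} f_1)}{2\eta \cos \theta} \ ,
\label{proj}
\end{equation}
and similarly for $Z_2$. Here $' = d/d\tau$, $f_0$ is the mean of $f$, and $f_1$ is its coefficient of $\cos x$.

\subsection{The Center Manifold}

Since $\re (\eta - i)^{-1} >0$, the operator $(\eta - i)^{-1} L$ generates an analytic semigroup on $H^1$, viewed as a real Hilbert space. Its domain is $H^3$ and its resolvent is compact. The remaining terms of (\ref{weq}) define a smooth map from $H^2$ to $H^1$, because $H^1$ is an algebra. Thus (\ref{weq}) is a semilinear parabolic equation. We cut off the remaining terms outside a small ball of $H^2$, using the invariant Hilbert norm. The center manifold and invariant foliation theorems \cite[Chapter 6]{Hen81} \cite{VI92} \cite{CHT97} then give the following.

\begin{lemma}\label{CM}
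Fix an integer $r$ and a number $b_0$. For $(\mu , b)$ near $(0, b_0)$, the cut-off equation has an invariant manifold
\[
\mathcal{M} = \{ w_c + \Psi (w_c, \mu , b) \} \ ,
\]
where $\Psi$ takes values in the stable subspace, is equivariant, is $C^r$ in all its arguments, and is $O(|\mu | |w_c| + |w_c|^3)$. There is a continuous retraction $\Pi$ of $H^2$ onto $\mathcal{M}$ such that the solutions with initial values $w(0)$ and $\tilde{w}(0) = \Pi w(0)$ satisfy
\begin{equation}
\| w(\tau ) - \tilde{w}(\tau ) \|_{H^2} \leq C e^{-c\tau} \| w(0) - \tilde{w}(0) \|_{H^2} \ , \quad \tau \geq 0 \ ,
\label{phase}
\end{equation}
with positive constants $C$ and $c$.
\end{lemma}

The quadratic terms of $\Psi$ vanish because the equation is odd. We take $r$ as large as needed below, and ``smooth'' refers to such a finite order.

A translation of $x$ rotates $(Z_1, Z_2)$, and the even states of $\mathcal{M}$ form the invariant slice $Z_2 = 0$. Every point of $\mathcal{M}$ is therefore a translate of a point of this slice. It suffices to study the slice, where we write $Z = Z_1$ and $W = Z^2$. The flow on the slice is equivariant under $Z \to -Z$ and under $(X,Y) \to (-X,-Y)$.

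\subsection{The Cubic Terms}

\begin{lemma}\label{NF}
After a smooth change of $Y$, the flow on the slice has the form
\begin{eqnarray}
X' &=& Y \ , \nonumber \\
Y' &=& X F_1(X^2, W) + Y F_2(X,Y,W) \ , \label{nf} \\
Z' &=& Z F_3(X,Y,W) \ . \nonumber
\end{eqnarray}
The functions $F_j$ are smooth in their arguments and in $(\mu , b)$, and $F_2$, $F_3$ are even in $(X,Y)$. At the origin, $F_j = \mu_j$. At $\mu = 0$, up to terms of second order in $(X^2, W)$,
\begin{equation}
F_1 = - \frac{G+1}{1+\eta^2} \left ( X^2 + \frac{W}{2} \right ) \ , \quad
F_3 |_{Y=0} = \frac{G+1}{2\eta} X^2 - \frac{5-3G}{8\eta} W \ .
\label{coef}
\end{equation}
\end{lemma}

\begin{proof}
Take $X'$ as the new variable $Y$. This change is equivariant and close to the identity. The form (\ref{nf}) follows from the two symmetries, since a $C^{2r}$ even function is a $C^r$ function of the square \cite{Whi43}. The eigenvalues at the origin are the small roots of (\ref{disp}), so that $F_j = \mu_j$ there.

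Let $\mu = 0$. Since the equation has no quadratic terms, the cubic terms on $\mathcal{M}$ are given by (\ref{proj}) with $f = C(w_c)$. The change of $Y$ alters only cubic terms that contain $Y$. So we may set $Y=0$ and $w_c = X \phi_0 + Z \phi_1 \cos x$. We have
\begin{eqnarray*}
|w_c|^2 &=& X^2 + Z^2 \cos^2 x + 2XZ \sin \theta \cos x \ , \\
2 (\im w_c)^2 &=& (1+\cos \theta ) X^2 + (1-\cos \theta ) Z^2 \cos^2 x + 2XZ \sin \theta \cos x \ .
\end{eqnarray*}
Using $\e_* \cos \theta = 1$, we obtain
\begin{eqnarray*}
C(w_c) &=& \left [ (G+1) X^2 + (G-1) Z^2 \cos^2 x + 2G XZ \sin \theta \cos x \right ] w_c \\
& & + 2i e^{3i\theta /2} X Z^2 \sin^2 x - 2 \phi_1 Z^3 \sin^2 x \cos x \ .
\end{eqnarray*}
Its mean and its coefficient of $\cos x$ are
\begin{eqnarray*}
f_0 &=& (G+1) X^3 \phi_0 + XZ^2 \left [ \frac{G-1}{2} \phi_0 + G \sin \theta \, \phi_1 + i e^{3i\theta /2} \right ] \ , \\
f_1 &=& X^2 Z \left [ (G+1) \phi_1 + 2G \sin \theta \, \phi_0 \right ] + \frac{3G-5}{4} Z^3 \phi_1 \ .
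\end{eqnarray*}
The functional $\im (e^{-i\theta /2} \, \cdot \, )$ takes the values $\cos \theta$, $0$, $\cos \theta$ at $\phi_0$, $\phi_1$, $ie^{3i\theta /2}$. The functional $\re (e^{i\theta /2} \, \cdot \, )$ takes the values $0$, $\cos \theta$ at $\phi_0$, $\phi_1$. Substitution in (\ref{proj}) gives (\ref{coef}).
\end{proof}

When $G > -1$, the signs in (\ref{coef}) describe a negative feedback. The uniform mode feeds the spin wave, and the spin wave pushes the uniform mode back toward $X = 0$.

\subsection{Reduction to the Extended Lorenz Model}

The extended Lorenz model \cite{SST93} \cite{OT17} is
\begin{equation}
\dot{u} = v \ , \quad \dot{v} = u - \la v - uz - u^3 \ , \quad \dot{z} = -\ga (z - \rho u^2) \ ,
\label{EL}
\end{equation}
where the dot is $d/dT$. Set
\[
c_1 = \frac{G+1}{1+\eta^2} \ , \quad c_2 = \frac{G+1}{2\eta} \ .
\]

\begin{theorem}\label{RED}
Let $G > -1$, $G \neq 5/3$, and let $\rho$ be given by (\ref{rho}). Fix real numbers $\la$ and $\ga$ with $\ga \rho >0$, a bounded region of $(u,v,z)$, and an integer $n$. For small $\dl >0$ there are parameters $p(\dl ) = p_* + O(\dl )$ such that, in the variables
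\begin{equation}
T = \dl \tau \ , \quad X = \frac{\dl u}{\sqrt{c_1}} \ , \quad Y = \frac{\dl^2 v}{\sqrt{c_1}} \ , \quad
Z^2 = \frac{\ga \rho \dl}{c_2} + \frac{2 \dl^2 z}{c_1} \ , \quad Z > 0 \ ,
\label{scale}
\end{equation}
the vector field (\ref{nf}) differs from (\ref{EL}) by $O(\dl )$ in $C^n$ on that region.
\end{theorem}

\begin{proof}
Let $W_0 = \ga \rho \dl / c_2 >0$. We choose $\mu$ so that
\[
F_1(0, W_0) = \dl^2 \ , \quad F_2(0,0,W_0) = -\la \dl \ , \quad F_3(0,0,W_0) = 0 \ .
\]
At $\dl = 0$ these equations read $\mu = 0$. By the implicit function theorem they have a solution $\mu = O(\dl )$.

On the given region, $X^2$ and $W - W_0$ are $O(\dl^2)$, and $XY$ and $Y^2$ are $O(\dl^3)$. The first derivatives of $F_1$ and $F_3|_{Y=0}$ with respect to $(X^2, W)$, taken at $(0, W_0)$, differ by $O(\dl )$ from the coefficients in (\ref{coef}). Notice also that $(5-3G)/(8\eta ) = c_2/(2\rho )$. Taylor's formula and the evenness of $F_2$, $F_3$ give
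\begin{eqnarray*}
F_1 &=& \dl^2 (1 - u^2 - z) + O(\dl^3) \ , \\
F_2 &=& -\la \dl + O(\dl^2) \ , \\
F_3 &=& \frac{c_2 \dl^2}{c_1} \left ( u^2 - \frac{z}{\rho} \right ) + O(\dl^3) \ .
\end{eqnarray*}
The remainders keep their order under $n$ differentiations in $(u,v,z)$. Since $W' = 2WF_3$, system (\ref{nf}) is exactly
\[
\dot{u} = v \ , \quad \dot{v} = \dl^{-2} u F_1 + \dl^{-1} v F_2 \ , \quad \dot{z} = c_1 \dl^{-3} W F_3 \ .
\]
Inserting the expansions and $W = W_0 + O(\dl^2)$, we get (\ref{EL}) up to $O(\dl )$.
\end{proof}

For small $\dl$, the region lies where the cut-off is inactive, so that its orbits are solutions of (\ref{LLG}). They have the profile
\begin{equation}
m_2 + i m_3 = 2 \sqrt{\frac{\ga \rho \dl}{c_2}} \, e^{i\theta /2} \cos x + \frac{2i \dl}{\sqrt{c_1}} \, e^{-i\theta /2} u(\dl \tau ) + O(\dl^{3/2}) \ .
\label{profile}
\end{equation}
In particular, they are spatially non-uniform at all times.

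\section{A Melnikov Analysis of the Reduced System}

In this section we prove that (\ref{EL}) has a horseshoe for each $\rho \neq 0$. At $\la = \ga = 0$, the plane $z=0$ contains the figure eight separatrix $u = \pm u_0(T)$, where
\[
u_0 = \sqrt{2} \, \mbox{sech}\, T \ , \quad \int u_0^2 = 4 \ , \quad \int \dot{u}_0^2 = \frac{4}{3} \ , \quad \int u_0^4 = \frac{16}{3} \ .
\]
Integrals without limits are over $\R$. We fix $\rho \neq 0$ and let $\ga >0$ be small. The same near-integrable limit occurs in the Lorenz equations at large Rayleigh number, where the leading order condition in Lemma \ref{HOM} is known \cite{Rob79} \cite{Spa82}. We give a proof that covers all $\rho \neq 0$.

\subsection{Persistence of the Figure Eight}

Let $E^j$ be the space of functions $\varphi$ with $\varphi \cosh (T/2) \in H^j(\R )$.

\begin{lemma}\label{HOM}
For small $\ga >0$, there is $\la_0 = 2\rho \ga + O(\ga^2)$ at which (\ref{EL}) has an orbit homoclinic to the origin, with $u = u_0 + O(\ga )$ in $E^2$.
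\end{lemma}

\begin{proof}
For $u \in E^2$, the bounded solution of the third equation is
\begin{equation}
z(T) = \ga \rho \int_{-\infty}^T e^{-\ga (T-S)} u^2(S) \, dS \ .
\label{zint}
\end{equation}
It is $O(\ga )$ uniformly in $T$, and tends to zero as $T \to \pm \infty$. It remains to solve
\[
\ddot{u} - u + u^3 + \la \dot{u} + z u = 0 \ .
\]
For $|\la | \leq 4 |\rho | \ga$, the last two terms define a map from $E^2$ to $E^0$ which is $O(\ga )$ in $C^1$ on bounded sets. The operator
\[
D_0 = \pa_T^2 - 1 + 3u_0^2 : E^2 \to E^0
\]
is Fredholm of index zero. Its kernel is spanned by $\dot{u}_0$, and its range is $\{ f : \int f \dot{u}_0 = 0 \}$. By the Lyapunov-Schmidt method, there is a unique $u = u_0 + O(\ga )$ with $\int (u - u_0) \dot{u}_0 = 0$ that solves the equation up to a multiple of $\dot{u}_0$. It depends continuously on $\la$. The multiple vanishes at the zeros of
\[
M = \int (\ddot{u} - u + u^3 + \la \dot{u} + zu) \dot{u}_0
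= \la \int \dot{u}_0^2 - \frac{1}{2} \int \dot{z} u_0^2 + O(\ga^2) \ .
\]
Since $\dot{z} = \ga \rho u_0^2 + O(\ga^2)$ uniformly in $T$,
\[
M = \frac{4}{3} (\la - 2\rho \ga ) + O(\ga^2) \ .
\]
The intermediate value theorem gives $\la_0$.
\end{proof}

The eigenvalues at the origin are $-\ga$ and $\pm 1 + O(\ga )$. Thus the $z$-axis is the leading stable direction, and the saddle value is positive. By (\ref{zint}), $e^{\ga T} z$ has a nonzero limit as $T \to +\infty$. So the homoclinic orbit and its image under $(u,v,z) \to (-u,-v,z)$ enter the origin along the same half of the $z$-axis. They form a homoclinic butterfly.

\subsection{The Melnikov Vector}

The Melnikov vector $\psi = (\psi_1, \psi_2, \psi_3)$ is the bounded solution of the adjoint variational equation along the homoclinic orbit,
\[
\dot{\psi}_1 = -(1-z-3u^2) \psi_2 - 2\ga \rho u \psi_3 \ , \quad
\dot{\psi}_2 = -\psi_1 + \la \psi_2 \ , \quad
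\dot{\psi}_3 = u \psi_2 + \ga \psi_3 \ .
\]
It is unique up to a factor, and is normal to the stable manifold. Two nondegeneracy conditions are needed. The loop must split with nonzero speed as $\la$ varies, that is, $\int \psi_2 \dot{u} \neq 0$. Also, there must be no inclination flip, that is, $e^{-\ga T} \psi_3$ must have a nonzero limit as $T \to -\infty$.

\begin{lemma}\label{MV}
At $\la = \la_0$, and with a suitable normalization of $\psi$,
\[
\int \psi_2 \dot{u} = \frac{4}{3} + O(\ga ) \ , \quad
\lim_{T \to -\infty} e^{-\ga T} \psi_3 = -2\ga + O(\ga^2) \ .
\]
\end{lemma}

\begin{proof}
Let $D = \pa_T^2 + \la \pa_T - (1-z-3u^2)$. The operator
\[
\varphi \mapsto D\varphi + 2\ga \rho u \int_{-\infty}^T e^{-\ga (T-S)} u \varphi \, dS
\]
from $H^2(\R )$ to $L^2(\R )$ is within $O(\ga )$ of $D_0$ in norm. So it is Fredholm of index zero. It annihilates $\dot{u}$, hence its adjoint has a nonzero null vector $\chi$. Since $D_0 \chi = O(\ga ) \| \chi \|_{H^2}$, we can normalize so that $\chi = \dot{u}_0 + O(\ga )$ in $H^2$. The equation for $\chi$ is
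\begin{equation}
D^* \chi = 2\ga \rho u \psi_3 \ , \quad \psi_3(T) = - \int_T^\infty e^{\ga (T-S)} u \chi \, dS \ .
\label{adj}
\end{equation}
Thus $\psi = (\la \chi - \dot{\chi}, \chi , \psi_3)$ is the Melnikov vector, and the first formula follows. We also have $\psi_3 = u_0^2/2 + O(\ga (1+|T|))$.

The limit in the second formula equals $-I$, where
\begin{equation}
I = \int e^{-\ga T} u \chi = \int u \chi - \ga \int T u_0 \dot{u}_0 + O(\ga^2) = \int u \chi + 2\ga + O(\ga^2) \ .
\label{Ival}
\end{equation}
To compute $\int u\chi$, we test (\ref{adj}) against $Q = u + T\dot{u}$. From $Du = 2u^3$ and $D\dot{u} = -\dot{z} u$, we get
\[
DQ = 2u - 2zu - \la \dot{u} - T \dot{z} u \ .
\]
Therefore
\[
2 \int u \chi = 2\int z u \chi + \la \int \dot{u} \chi + \int T \dot{z} u \chi + 2\ga \rho \int Q u \psi_3 \ .
\]
Up to $O(\ga^2)$, the four terms on the right are
\begin{eqnarray*}
& & - \int \dot{z} u_0^2 = -\frac{16}{3} \ga \rho \ , \qquad \la_0 \int \dot{u}_0^2 = \frac{8}{3} \ga \rho \ , \\
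& & \ga \rho \int T u_0^3 \dot{u}_0 = -\frac{4}{3} \ga \rho \ , \qquad \ga \rho \int (u_0^4 + T u_0^3 \dot{u}_0) = 4 \ga \rho \ .
\end{eqnarray*}
Their sum is zero. Hence $\int u\chi = O(\ga^2)$, and (\ref{Ival}) gives $I = 2\ga + O(\ga^2)$.
\end{proof}

\subsection{A Horseshoe}

\begin{theorem}\label{HS}
For every $\rho \neq 0$, there are $\la$ and $\ga$ with $\ga \rho >0$ for which (\ref{EL}) has a hyperbolic horseshoe.
\end{theorem}

\begin{proof}
Fix a small $\ga >0$. We have a symmetric homoclinic butterfly with positive saddle value and no inclination flip, which splits with nonzero speed at $\la = \la_0$. It is a classical result that such a butterfly gives birth to a hyperbolic horseshoe \cite{ABS82}. We recall the reason.

On a section transversal to the $z$-axis, there are coordinates $(\xi , \zeta )$ in which the local stable manifold is $\xi = 0$, and the return map for $\xi >0$ is
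\[
\bar{\xi} = d + A \xi^\nu + R_1 \ , \quad \bar{\zeta} = \zeta_+ + A_1 \xi^\nu + R_2 \ .
\]
The map for $\xi < 0$ is obtained by symmetry. Here $\nu \in (0,1)$ is the ratio of $\ga$ to the unstable eigenvalue, and $d$ is the splitting distance. The remainders satisfy $R_j, \pa_\zeta R_j = o(\xi^\nu )$ and $\pa_\xi R_j = o(\xi^{\nu -1})$. See \cite[Section 13.8]{SSTC01} and \cite[Section 2]{OT17}. By Lemma \ref{MV}, $A \neq 0$ and $d$ changes sign at $\la_0$.

Take $d$ small with $Ad < 0$, and consider the two strips
\[
|d|/2 \leq |A| |\xi |^\nu \leq 2|d| \ .
\]
They lie in $|\xi | = O(|d|^{1/\nu}) = o(|d|)$. Across each strip, $\bar{\xi}$ runs from $\pm d/2 + o(d)$ to $\mp d + o(d)$. So each strip is mapped across both. On the strips, $|\pa_\xi \bar{\xi}| \to \infty$ as $d \to 0$, the ratio $\pa_\xi \bar{\zeta} / \pa_\xi \bar{\xi}$ stays bounded, and the $\zeta$-derivatives tend to zero. These are the cone conditions for a hyperbolic horseshoe on two symbols.

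This proves the theorem for $\rho >0$. For $\rho <0$, we apply the time reversal $(T,v) \to (-T,-v)$. It changes $(\la , \ga , \rho )$ into $(-\la , -\ga , \rho )$, and takes a hyperbolic horseshoe to a hyperbolic horseshoe.
\end{proof}

\section{Chaos in the Nanomagnet}

\subsection{Attractors}

Let $\mathcal{R}$ be the set of $\rho >0$ for which (\ref{EL}) has a Lorenz attractor for some $\la >0$ and $\ga >0$. It is open, since Lorenz attractors persist. By the published results stated in the Appendix, $\mathcal{R}$ contains $13/2$, all large numbers, and arbitrarily small numbers.

\begin{proof}[Proof of Theorem \ref{T1}]
By (\ref{rho}), $\rho$ increases from $0$ to $\infty$ as $G$ increases from $-1$ to $5/3$. The value $\rho = 13/2$ corresponds to $G = 61/43$, that is, to $b = b_L$. Let $\mathcal{B}$ be the set of $b$ for which $\rho \in \mathcal{R}$. It is open and contains the stated values.

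Let $b \in \mathcal{B}$. Choose $\la$, $\ga$ and a region $U$ in which (\ref{EL}) has a Lorenz attractor. By Theorem \ref{RED}, for all small $\dl$ the vector field (\ref{nf}) at $p(\dl )$, in the variables (\ref{scale}), also has a Lorenz attractor $\La$ in $U$. This vector field depends continuously on $p$ in $C^n$. So the same holds for $p$ in a neighborhood of $p(\dl )$, and $p(\dl ) \to p_*$ as $\dl \to 0$. Let $\Sigma$ be the image of $U$ in the even slice of $\mathcal{M}$. Since $Z>0$ on $\Sigma$, its states are non-uniform. This proves (1).

The translates of $\Sigma$ are disjoint, because they have different values of the angle of $(Z_1, Z_2)$. They fill an open subset of $\mathcal{M}$, on which the flow is the product of the flow on $\Sigma$ with the trivial flow on $S^1$. Hence $\mathcal{A}$ is homeomorphic to $\La \times S^1$, and is asymptotically stable within $\mathcal{M}$.

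Now let $w(0) \in H^2$ be close to $\mathcal{A}$. Since $\Pi$ is continuous and fixes the compact set $\mathcal{A}$, the point $\Pi w(0)$ is close to $\mathcal{A}$ and to $w(0)$. Its orbit $\tilde{w}$ stays in one translate of $\Sigma$, remains close to $\mathcal{A}$, and tends to $\mathcal{A}$. By (\ref{phase}), $w$ remains close to $\tilde{w}$ and approaches it exponentially. In particular, $w$ never reaches the cut-off, and so it solves the original equation. The same argument in the invariant subspace of even functions gives the stability of $\La$ there. This proves (2).

For $b$ near $b_L$, take $\la$ and $\ga$ as in (\ref{class}). Then the flow on $\Sigma$ is a small $C^n$ perturbation of the classical Lorenz flow, and the last statement follows from Theorem \ref{KN}(1).
\end{proof}

\subsection{Horseshoes}

\begin{proof}[Proof of Theorem \ref{T2}]
Under the assumptions, $\rho$ is finite and nonzero. Take $\la$ and $\ga$ from Theorem \ref{HS}, and a bounded region containing the horseshoe. Hyperbolic sets persist under $C^1$ small perturbations. By Theorem \ref{RED}, the even slice of $\mathcal{M}$ contains a horseshoe with $Z>0$ for all small $\dl$ and all $p$ near $p(\dl )$. The return times on it are bounded, so that its topological entropy is positive.
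\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The open set given by Theorem \ref{T2} contains a product $(\e_1, \e_2) \times V$, where $V$ is a nonempty open set of pairs $(a, \be )$. Let $k$ be a positive integer. If $m(t,x)$ solves (\ref{LLG}), then $m(k^2 t, kx)$ solves (\ref{LLG}) with $\e$ replaced by $k^2 \e$, and with the same $\eta$, $a$, $b$ and $\be$. So there is a horseshoe whenever $(a, \be ) \in V$ and $\e \in (k^2 \e_1, k^2 \e_2)$. For large $k$ we have $(k+1)^2 \e_1 < k^2 \e_2$. These intervals therefore cover a half line.
\end{proof}

The same scaling embeds the sets $\La$ in longer rings, but we make no claim that they are attracting there.

\section{Appendix: The Connection Between the Reduced System and the Lorenz Equations}

The classical Lorenz equations are
\[
\frac{d\xi_1}{dt} = 10(\xi_2 - \xi_1) \ , \quad
\frac{d\xi_2}{dt} = 28 \xi_1 - \xi_2 - \xi_1 \xi_3 \ , \quad
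\frac{d\xi_3}{dt} = -\frac{8}{3} \xi_3 + \xi_1 \xi_2 \ .
\]
The following change of variables is well known (see \cite{OT17}). With $P = \xi_3 - \xi_1^2/20$,
\[
\frac{d^2 \xi_1}{dt^2} + 11 \frac{d\xi_1}{dt} = 270 \xi_1 - 10 \xi_1 P - \frac{1}{2} \xi_1^3 \ , \quad
\frac{dP}{dt} = -\frac{8}{3} P + \frac{13}{15} \xi_1^2 \ .
\]
Setting $T = \sqrt{270}\, t$, $\xi_1 = \sqrt{540}\, u$ and $P = 27 z$, we obtain (\ref{EL}) with
\begin{equation}
\la = \frac{11}{\sqrt{270}} \ , \quad \ga = \frac{8}{3\sqrt{270}} \ , \quad \rho = \frac{13}{2} \ .
\label{class}
\end{equation}
Next, for $\ga \rho > 0$ the substitution $u = \hat{u}/\sqrt{\ga \rho}$ turns (\ref{EL}) into
\begin{equation}
\ddot{\hat{u}} + \la \dot{\hat{u}} = \hat{u} (1-z) - \frac{\hat{u}^3}{\ga \rho} \ , \quad \dot{z} = -\ga z + \hat{u}^2 \ .
\label{SM}
\end{equation}
Without the cubic term, (\ref{SM}) is the Shimizu-Morioka system. We use the following results.

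\begin{theorem}\label{KN}
\begin{enumerate}
\item \emph{(Tucker \cite{Tuc02}; see also \cite{AP10} \cite{LMP05}.)} The classical Lorenz equations have a Lorenz attractor. For these equations and all sufficiently close smooth vector fields, the attractor is transitive, has dense periodic orbits, and supports a unique SRB measure, which is mixing.
\item \emph{(Capi\'nski, Turaev and Zgliczy\'nski \cite{CTZ18}.)} The Shimizu-Morioka system has a Lorenz attractor for an open set of positive $(\la , \ga )$.
\item \emph{(Ovsyannikov and Turaev \cite[Theorem 1]{OT17}.)} For every sufficiently small positive value of the product $\ga \rho$, system (\ref{EL}) has a Lorenz attractor for an open set of $(\la , \ga )$ near $(0,1)$.
\end{enumerate}
\end{theorem}

By (1) and (\ref{class}), $13/2 \in \mathcal{R}$. By (2), (\ref{SM}) and persistence, $\mathcal{R}$ contains all large $\rho$. By (3), it contains arbitrarily small $\rho$. The numerical study \cite{SST93} indicates that $\mathcal{R} = (0, \infty )$. We neither prove nor use this. If it holds, the proof of Theorem \ref{T1} applies without change to the whole range $-1 < G < 5/3$, which includes the material constants of \cite{LL08}.

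\end{document}
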